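\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of Brownian entropic repulsion at a fixed time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
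\maketitle

\begin{abstract}
We consider a Brownian motion conditioned to have local time at most 1 at every level up to time $T$. Mottram showed that, as $T\to\infty$, this process converges to a ballistic limit which is slower than the one obtained by conditioning up to a hitting time, and that both limits have the repulsion exponent 3. We give a short proof of these results, with almost sure convergence to the speed and with explicit constants. The limit is identified as the hitting time limit for paths weighted by $\exp(2j_0^2\times\text{duration})$, where $j_0$ is the first zero of the Bessel function $\JJ_0$. The main tools are the Ray--Knight Theorems and the ground state of the unit disc.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(W_t)_{t\geq0}$ be a Brownian motion with law $\WW$ and local times $L_x(t)$, and forbid it to gather more than one unit of local time at any level. The path must then keep moving, at an average speed of at least 1. In fact it moves much faster, because the local time needs room to fluctuate and is pushed well below its ceiling. This effect is known as \emph{Brownian entropic repulsion}.

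The constraint has probability zero, so one imposes it up to a finite horizon and sends the horizon to infinity. Benjamini and Berestycki \cite{BB} use the horizon $\tau_a=\inf\{t:W_t\geq a\}$ and the events
\[
\EE^*_a=\{L_x(\tau_a)\leq1\text{ for all }x\in\RR\}.
\]
They prove that $\WW(\cdot\,|\,\EE_a^*)$ has a weak limit $\QQ^*$, under which $W_t/t$ tends in probability to
\[
\gamma^*=\frac{3}{1-2j_0^{-2}}=4.586\ldots
\]
Here $\JJ_n$ denotes a Bessel function of the first kind and $j_0=2.4048\ldots$ is the first zero of $\JJ_0$. Mottram \cite{M} takes a deterministic horizon instead, setting
\[
\EE_T^\bullet=\{L_x(T)\leq1\text{ for all }x\in\RR,\text{ and }W_T\geq0\},
\]
and finds a different speed. We shall give a short proof of his main theorem, in the following form.

\begin{theorem}\label{thm:speed}
As $T\to\infty$ the measures $\WW(\cdot\,|\,\EE_T^\bullet)$ tend weakly to a probability measure $\QQ^\bullet$. Under $\QQ^\bullet$ we have $W_t/t\to\gamma^\bullet$ almost surely, where
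\[
\gamma^\bullet=\frac{2}{\JJ_1(j_0)^2}\int_0^1\JJ_0(j_0z)^2\,\dd z
\qquad\text{satisfies}\qquad 1<\gamma^\bullet\leq4<\gamma^*.
\]
\end{theorem}

\begin{remark}
In \cite{M} the speed is characterised by a variational problem and computed numerically as $3.513$. The theorem is stated there with almost sure convergence, although the argument of \cite[Section 4.1]{M} gives convergence in probability.
\end{remark}

The second theorem of \cite{M} says that, although the speed depends on the horizon, the chance that the total local time $L_x(\infty)$ comes close to 1 has the same exponent in both cases. Our proof gives this too.

\begin{theorem}\label{thm:exponent}
As $\varepsilon\to0$,
\[
\lim_{x\to\infty}\QQ^*(L_x(\infty)>1-\varepsilon)\sim\frac{j_0^2}{12}\,\varepsilon^3
\quad\text{and}\quad
\lim_{x\to\infty}\QQ^\bullet(L_x(\infty)>1-\varepsilon)\sim\frac{2j_0^2}{3\gamma^\bullet}\,\varepsilon^3 .
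\]
\end{theorem}

The idea is to do almost all of the work at the horizon $\tau_a$, where the Ray--Knight Theorems apply directly, but to give each path the weight $\ee^{\lambda\tau_a}$. This produces a limit $\QQ_\lambda$ whose speed and local times can be read off from a single eigenfunction, and $\QQ_0=\QQ^*$. We then show that $\QQ^\bullet=\QQ_\Gamma$, where
\[
\Gamma=2j_0^2 .
\]
Because $\QQ_\Gamma$ is by then known to be a probability measure, this last step needs only a lower bound, which comes from Fatou's lemma, and the asymptotics of $\WW(\EE^\bullet_T)$.

\subsection{Earlier work}

The only earlier proof of Theorem \ref{thm:speed} that we know of is in \cite{M}. It combines conditioned square Bessel bridges, Donsker--Varadhan large deviations, a study of the resulting rate function, and a coupling of local time profiles. We need none of these, and we use no result from \cite{M} or \cite{BB}. We do borrow ideas from both. The link with the unit disc, and the quick extinction of a $\mathrm{BES}Q^0$ process kept below 1, are in \cite{BB}. The use of the area under the profile as a clock, the comparison of $\Gamma$ with $2\pi^2$, and the Taylor expansion that yields the exponent 3 are in \cite{M}.

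Our method is closest to work on the Edwards polymer model. Tilting the profile by its area and studying the resulting eigenvalue problem is the approach of van der Hofstad, den Hollander and K\"onig \cite{HHK}. Najnudel \cite{N} constructs the Edwards measure on infinite paths by treating the past local time as an obstacle. The convolution formula (\ref{eq:convolution}) below is the analogue of one of his, and he also uses monotonicity in $T$ to pass from time averages to fixed times. What shortens the argument here is that the limit is built first, at hitting times. As a result, no upper bound at a fixed time is needed in the presence of an obstacle, and paths which end near the origin need not be estimated.

The decay rate $2j_0^2$ of $\WW(\EE^\bullet_T)$ is known from the work of Cs\'aki and F\"oldes \cite{CF} on small values of the maximal local time; we derive what we need directly. For a different problem in which a hard conditioning is locally equivalent to an exponential tilt, see Schmidt \cite{S}.

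\subsection{Outline of the paper}

Section \ref{sec:prelim} states the classical results that we use, and Section \ref{sec:calc} contains three calculations for square Bessel processes. Theorem \ref{thm:speed} is proved in Section \ref{sec:proof1} and Theorem \ref{thm:exponent} in Section \ref{sec:proof2}. Section \ref{sec:general} comments on the other values of $\lambda$.

\section{Preliminaries}\label{sec:prelim}

We work on $\Omega=C([0,\infty),\RR)$, with the topology of locally uniform convergence and the canonical filtration $(\FF_t)$. We write $\pr[X;\Lambda]$ for the $\pr$-expectation of $X\one_\Lambda$, and $\ip fg=\int_0^1f(z)g(z)\,\dd z$. The letter $b$ always denotes a positive integer.

\subsection{Local times and square Bessel processes}

Let $\YY^d_z$ be the law of a $\mathrm{BES}Q^d(z)$ process, that is, of the solution of $\dd Y_x=2\sqrt{Y_x}\,\dd B_x+d\,\dd x$ with $Y_0=z$. Put $A_x=\int_0^xY_y\,\dd y$. When $d=2$, $Y$ is the squared modulus of a planar Brownian motion. When $d=0$, it is absorbed at 0 in finite time, and $\YY^0_z(Y_1=0)=\ee^{-z/2}$. These facts are in \cite[Chapter XI, \S1]{RY}.

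For $z\geq0$ let $\tau^y_z=\inf\{t:L_y(t)>z\}$, so that $\tau_0^y=\tau_y$ almost surely when $y>0$. The two Ray--Knight Theorems and the additivity of square Bessel processes give the following; see \cite[Chapter XI, \S\S1--2]{RY} and \cite[VI.52]{RW}.

\begin{theorem}[Ray--Knight]\label{thm:RK}
Fix $y>0$ and $z\geq0$. The processes $(L_{y+x}(\tau_z^y))_{x\geq0}$ and $(L_{y-x}(\tau_z^y))_{x\geq0}$ are independent. The first is a $\mathrm{BES}Q^0(z)$ process. The second is a Markov process started at $z$, which evolves as $\mathrm{BES}Q^2$ for $x\leq y$ and as $\mathrm{BES}Q^0$ afterwards.
\end{theorem}

To reach deterministic times we use the identity, valid for measurable $F\geq0$,
\begin{equation}\label{eq:BY}
\int_0^\infty F\big(T,W_T,L_\cdot(T)\big)\,\dd T=\int_\RR\dd y\int_0^\infty F\big(\tau_z^y,y,L_\cdot(\tau_z^y)\big)\,\dd z .
\end{equation}
It follows from the occupation formula $\dd T=\int_\RR\dd y\,\dd_TL_y(T)$ by the substitution $z=L_y(T)$. Its use in this setting is due to Biane and Yor \cite{BY} and Leuridan \cite{L}.

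\subsection{The ground state of the disc}

Let $\DD\subset\mathbb C$ be the open unit disc and $B$ a planar Brownian motion. The following is standard; see \cite[Chapter 3]{CZ} and \cite[Chapter 8]{GT}.

\begin{theorem}\label{thm:ground}
Let $V$ be smooth on $\overline\DD$. The operators
\[
f\longmapsto\ex_w\big[\ee^{\int_0^tV(B_s)\dd s}f(B_t);\,B[0,t]\subset\DD\big]
\]
have symmetric continuous kernels $p_t^V\leq\ee^{t\max V}/(2\pi t)$. The largest Dirichlet eigenvalue $\rho$ of $\frac12\Delta+V$ is simple and isolated. It has an eigenfunction $\Phi$, of norm 1 in $L^2(\DD)$, which is smooth on $\overline\DD$ and positive in $\DD$. As $t\to\infty$,
\[
\ee^{-\rho t}p^V_t(w,w')\longrightarrow\Phi(w)\Phi(w')\quad\text{uniformly in }w,w'.
\]
\end{theorem}

The uniformity comes from the spectral gap and the bound on $p_1^V$. By orthogonality, every positive Dirichlet eigenfunction is a multiple of $\Phi$. In particular, for $V=0$ we have $\rho=-j_0^2/2$ and $\Phi(w)\propto\JJ_0(j_0|w|)$.

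\subsection{Measures on path space}

We construct our limits with the extension theorem \cite[Theorem 1.3.5]{SV}, applied to the times $\tau_b$.

\begin{theorem}[Stroock--Varadhan]\label{thm:SV}
Let $\QQ^{(b)}$, $b\geq1$, be consistent probability measures on the $\sigma$-fields $\FF_{\tau_b}$, with $\QQ^{(b)}(\tau_b\leq t)\to0$ as $b\to\infty$ for every $t$. Then they are the restrictions of a unique probability measure on $\Omega$.
\end{theorem}

\begin{lemma}\label{lem:weak}
Let $\pr_T$ and $\QQ$ be probability measures on $\Omega$. If $\liminf_{T\to\infty}\pr_T(\Lambda)\geq\QQ(\Lambda)$ for all $b$ and all $\Lambda\in\FF_{\tau_b}$, then $\pr_T\to\QQ$ weakly.
\end{lemma}

\begin{proof}
If $\Lambda\in\FF_t$ then $\Lambda\cap\{\tau_b>t\}\in\FF_{\tau_b}$, and these events increase to $\Lambda$. Hence $\liminf\pr_T(\Lambda)\geq\QQ(\Lambda)$. The same holds for the complement, so $\pr_T(\Lambda)\to\QQ(\Lambda)$. The laws of the path on $[0,t]$ therefore converge for every $t$, which gives weak convergence on $\Omega$.
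\end{proof}

\section{Calculations for square Bessel processes kept below 1}\label{sec:calc}

Fix $0\leq\lambda<2\pi^2$. Since $j_0<\pi$, the value $\lambda=\Gamma$ is allowed. Positive constants $c$ and $C$ depend only on $\lambda$, and may change from line to line. For $z\in[0,1]$, $r\geq0$ and a continuous obstacle $\ell:[0,\infty)\to[0,\infty)$, define
\begin{align*}
K_xf(z)&=\YY_z^2\big[\ee^{\lambda A_x}f(Y_x);\,Y\leq1\text{ on }[0,x]\big],\\
\psi_\ell(z)&=\YY_z^0\big[\ee^{\lambda A_\infty};\,Y+\ell\leq1\text{ on }[0,\infty)\big],\\
\chi_r(z)&=\YY_z^0\big[\ee^{\lambda A_\infty};\,Y\leq1\text{ on }[0,\infty),\ Y_r>0\big].
\end{align*}
We write $\psi$ for $\psi_\ell$ with $\ell=0$. This section proves three lemmas. The first deals with the middle of the local time profile, the second with its two ends, and the third with the middle again when its area is prescribed in place of its length.

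\begin{lemma}\label{lem:middle}
$K_x$ has a symmetric kernel $K_x(z,z')$. There exist $\rho\in\RR$ and a continuous function $\phi$ on $[0,1]$, positive on $[0,1)$, such that $\ip\phi\phi=1$, $K_x\phi=\ee^{\rho x}\phi$, $K_x1\leq C\ee^{\rho x}$ and
\begin{equation}\label{eq:K}
\ee^{-\rho x}K_x(z,z')\longrightarrow\phi(z)\phi(z')\quad\text{uniformly as }x\to\infty .
\end{equation}
Set $m=\int_0^1z\phi(z)^2\,\dd z$. If $\lambda=0$ then $\phi(z)\propto\JJ_0(j_0\sqrt z)$. If $\lambda=\Gamma$ then $\rho=0$, $\phi(z)\propto\JJ_0(j_0z)$ and $\frac14\leq m<1$.
\end{lemma}

\begin{lemma}\label{lem:ends}
We have $1-z\leq\psi(z)\leq C$ and $\chi_r(z)\leq C\ee^{-cr}$.
\end{lemma}

\begin{lemma}\label{lem:area}
There is a kernel $k_u(z,z')\geq0$ such that, for $0<z<1$ and measurable $F\geq0$,
\begin{equation}\label{eq:area}
\int_0^\infty\YY^2_z\big[F(A_x,Y_x);\,Y\leq1\text{ on }[0,x]\big]\,\dd x=\int_0^\infty\!\!\int_0^1F(u,z')\,k_u(z,z')\,\dd z'\,\dd u .
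\end{equation}
For $F=1$ both sides are at most $\frac12$. The function $\ee^{\Gamma u}k_u(z,z')$ is bounded on $\{u\geq1\}$ and tends to $\phi(z)\phi(z')/m$ as $u\to\infty$, where $\phi$ and $m$ correspond to $\lambda=\Gamma$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:middle}}

Write $Y=|B|^2$ and apply Theorem \ref{thm:ground} with $V(w)=\lambda|w|^2$. The ground state is radial because $\rho$ is simple, so $\Phi(w)=\pi^{-1/2}\phi(|w|^2)$ with $\ip\phi\phi=1$. In polar coordinates,
\[
K_x(z,z')=\frac12\int_0^{2\pi}p_x^V\big(\sqrt z,\sqrt{z'}\ee^{i\theta}\big)\,\dd\theta .
\]
This gives the symmetry, the eigenvalue relation and (\ref{eq:K}). The bound on $K_x1$ follows from (\ref{eq:K}) for large $x$, and from $K_x1\leq\ee^{\lambda x}$ otherwise. The case $\lambda=0$ was noted after Theorem \ref{thm:ground}.

In the variable $z$, the eigenvalue equation reads
\begin{equation}\label{eq:ode}
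2z\phi''+2\phi'+\lambda z\phi=\rho\phi,\qquad\phi(1)=0 .
\end{equation}
For $\lambda=\Gamma$ and $\rho=0$ this is Bessel's equation for $\JJ_0(j_0z)$. That function is positive on $[0,1)$, so it gives the ground state. Multiplying $\frac12\Delta\Phi+\Gamma|w|^2\Phi=0$ by $\Phi$, integrating, and using Rayleigh's inequality for the disc, we get
\[
\Gamma m=\frac12\int_\DD|\nabla\Phi|^2\geq\frac{j_0^2}2=\frac\Gamma4 .
\]
Finally $m<1$, since $m$ is the mean of a probability density on $[0,1]$.\qed

\subsection{Proof of Lemma \ref{lem:ends}}

Under $\YY^0_z$, $Y$ is a local martingale with quadratic variation $4A$. Hence $Y_x=\beta_{4A_x}$ for a linear Brownian motion $\beta$ started at $z$, whose first zero is $4A_\infty$. Up to a null set, $\{Y\leq1\}$ is the event that $\beta$ leaves $(0,1)$ through 0. It has probability $1-z$, and on it $4A_\infty$ is the exit time $\sigma$ of $(0,1)$. With $\omega=\sqrt{\lambda/2}<\pi$, we thus have
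\[
1-z\leq\psi(z)\leq\ex_z[\ee^{\lambda\sigma/4}]=\frac{\cos(\omega(z-\frac12))}{\cos(\omega/2)}\leq C .
\]
By the Markov property, $\YY^0_z(Y\leq1,\ Y_r>0)\leq(1-\ee^{-1/2})^{\lfloor r\rfloor}$. Choose $p>1$ with $p\lambda<2\pi^2$. H\"older's inequality and the bound on $\psi$ at the parameter $p\lambda$ now give the bound on $\chi_r$.\qed

\subsection{Proof of Lemma \ref{lem:area}}

Write $Y=|B|^2$ with $B_0=\sqrt z$. By conformal invariance under $w\mapsto w^2$, we have $B_x^2=\beta_{4A_x}$ for a planar Brownian motion $\beta$ started at $z$. Thus $Y_x=|\beta_{4A_x}|$. The substitution $u=A_x$, for which $\dd x=\dd u/|\beta_{4u}|$, turns the left side of (\ref{eq:area}) into
\[
\int_0^\infty\ex_z\Big[\frac{F(u,|\beta_{4u}|)}{|\beta_{4u}|};\,\beta[0,4u]\subset\DD\Big]\,\dd u .
\]
In polar coordinates the denominator cancels the Jacobian, so (\ref{eq:area}) holds with
\[
k_u(z,z')=\int_0^{2\pi}p^0_{4u}(z,z'\ee^{i\theta})\,\dd\theta .
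\]
For $V=0$ the eigenvalue is $-\Gamma/4$ and the normalised ground state is $\phi(|w|)/\sqrt{2\pi m}$. The bound and the limit therefore follow from Theorem \ref{thm:ground}. For $F=1$, the left side of (\ref{eq:area}) is the mean exit time of $B$ from $\DD$, which is $(1-z)/2$.\qed

\section{Proof of Theorem \ref{thm:speed}}\label{sec:proof1}

We first construct $\QQ_\lambda$ and show that it is ballistic. We then show that $\WW(\cdot\,|\,\EE_T^\bullet)$ converges to $\QQ_\Gamma$.

\subsection{The measures $\QQ_\lambda$}

For $a>0$ let $\pr_a$ be the probability measure with density $Z_a^{-1}\ee^{\lambda\tau_a}\one_{\EE_a^*}$ with respect to $\WW$. Since $\tau_a=\int_\RR L_x(\tau_a)\,\dd x$, Theorem \ref{thm:RK} with $z=0$ gives $Z_a=K_a\psi(0)$. Hence
\begin{equation}\label{eq:Z}
Z_a\leq C\ee^{\rho a}\qquad\text{and}\qquad\ee^{-\rho a}Z_a\longrightarrow\phi(0)\ip\psi\phi>0\quad\text{as }a\to\infty .
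\end{equation}
Let $\ell_b(x)=L_{b-x}(\tau_b)$, $x\geq0$, be the obstacle left behind by the path at time $\tau_b$. There is no local time above $b$ at that moment.

\begin{proposition}\label{prop:Q}
There is a probability measure $\QQ_\lambda$ on $\Omega$ such that, for all $b$ and all $\Lambda\in\FF_{\tau_b}$,
\begin{equation}\label{eq:Q}
\lim_{a\to\infty}\pr_a(\Lambda)=\QQ_\lambda(\Lambda)=\WW\Big[\ee^{\lambda\tau_b-\rho b}\,\frac{\ip{\psi_{\ell_b}}\phi}{\ip\psi\phi};\,\Lambda\Big].
\end{equation}
\end{proposition}

\begin{proof}
For $a>b$, the strong Markov property at $\tau_b$ and Theorem \ref{thm:RK} give
\[
\pr_a(\Lambda)=\WW\Big[\ee^{\lambda\tau_b}\,\frac{K_{a-b}\psi_{\ell_b}(0)}{Z_a};\,\Lambda\Big].
\]
By (\ref{eq:K}) and (\ref{eq:Z}) the fraction tends to $\ee^{-\rho b}\ip{\psi_{\ell_b}}\phi/\ip\psi\phi$. Since $\psi_{\ell_b}\leq\psi\one_{\EE_b^*}$, it is at most $C\ee^{-\rho b}\one_{\EE_b^*}$ for large $a$. As $Z_b<\infty$, dominated convergence shows that $\pr_a(\Lambda)$ tends to the right side of (\ref{eq:Q}).

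These limits form a consistent family of probability measures on the $\sigma$-fields $\FF_{\tau_b}$. They give $\{\tau_b\leq t\}$ probability at most $C\ee^{\lambda t-\rho b}\,\ee^{-b^2/2t}$, which tends to 0 as $b\to\infty$. Now apply Theorem \ref{thm:SV}.
\end{proof}

For $\lambda=0$ we have $\pr_a=\WW(\cdot\,|\,\EE_a^*)$, so Lemma \ref{lem:weak} shows that $\QQ^*$ exists and equals $\QQ_0$. For every $\lambda$, the measure $\QQ_\lambda$ is absolutely continuous with respect to $\WW$ on each $\FF_{\tau_b}$. So, $\QQ_\lambda$-almost surely, each $\tau_b$ is finite, and the local times are jointly continuous and obey the occupation formula.

\subsection{Ballistic behaviour}

We show that the path seldom retreats far, and then identify its total local time.

\begin{lemma}\label{lem:back}
For all $b$ and all $r\geq0$,
\[
\limsup_{a\to\infty}\pr_a\Big(\min_{\tau_b\leq t\leq\tau_a}W_t<b-r\Big)\leq C\ee^{-cr}
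\quad\text{and}\quad
\QQ_\lambda\Big(\inf_{t\geq\tau_b}W_t<b-r\Big)\leq C\ee^{-cr}.
\]
\end{lemma}

\begin{proof}
The pieces of the path on $[0,\tau_b]$ and $[\tau_b,\tau_a]$ are independent under $\WW$, and on $\EE_a^*$ each has local time at most 1. If the second piece goes below $b-r$, then the $\mathrm{BES}Q^0$ part of its profile survives for a distance $r$. The first probability is therefore at most
\[
\frac{Z_b\,K_{a-b}\chi_r(0)}{Z_a}\leq C\ee^{-cr}\,\frac{\ee^{\rho a}}{Z_a},
\]
and (\ref{eq:Z}) gives the first bound. For the second, apply (\ref{eq:Q}) to the event that $W$ goes below $b-r$ during $[\tau_b,\tau_{b'}]$, and let $b'\to\infty$.
\end{proof}

Taking $r=\sqrt b$ and using the Borel--Cantelli lemma, we find that $\QQ_\lambda$-almost surely
\begin{equation}\label{eq:BC}
\inf_{t\geq\tau_b}W_t\geq b-\sqrt b\quad\text{for all large }b .
\end{equation}
In particular $W_t\to\infty$, and $x\mapsto L_x(\infty)$ is finite and continuous.

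\begin{lemma}\label{lem:profile}
Under $\QQ_\lambda$, $(L_x(\infty))_{x\geq0}$ is a Markov process on $[0,1)$ with initial density $\psi\phi/\ip\psi\phi$ and transition density
\[
q_x(z,z')=\ee^{-\rho x}K_x(z,z')\,\frac{\phi(z')}{\phi(z)} .
\]
\end{lemma}

\begin{proof}
Fix $0=x_0<x_1<\dots<x_n$ and put $X(t)=(L_{x_0}(t),\dots,L_{x_n}(t))$. By Theorem \ref{thm:RK} and the symmetry of $K$, for $a>x_n$ the density of $X(\tau_a)$ under $\pr_a$ is
\[
\psi(z_0)\,\prod_{i=1}^nK_{x_i-x_{i-1}}(z_{i-1},z_i)\;\frac{K_{a-x_n}(0,z_n)}{Z_a}.
\]
The last factor tends uniformly to $\ee^{-\rho x_n}\phi(z_n)/\ip\psi\phi$. So the law of $X(\tau_a)$ under $\pr_a$ converges to the finite-dimensional law of the stated Markov process.

On the other hand, (\ref{eq:Q}) shows that for each $b$ the law of $X(\tau_b)$ under $\pr_a$ converges to its law under $\QQ_\lambda$. Lemma \ref{lem:back} with $r=(b-x_n)/2$ shows that
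\[
\limsup_{a\to\infty}\pr_a\big(X(\tau_a)\neq X(\tau_b)\big)\quad\text{and}\quad\QQ_\lambda\big(X(\infty)\neq X(\tau_b)\big)
\]
both tend to 0 as $b\to\infty$. The limit found above is thus the law of $X(\infty)$ under $\QQ_\lambda$.
\end{proof}

\begin{proposition}\label{prop:speed}
$\QQ_\lambda$-almost surely, $W_t/t\to1/m$.
\end{proposition}

\begin{proof}
The density $\phi^2$ is invariant for $q$, and $q_x(z,z')\to\phi(z')^2$ by (\ref{eq:K}). The stationary version of the process in Lemma \ref{lem:profile} is therefore mixing. Its law is equivalent to that of $(L_x(\infty))_{x\geq0}$, because both initial densities are positive on $[0,1)$. Let $U(x)=\int_{-\infty}^xL_y(\infty)\,\dd y$ be the total time spent below $x$. Since $U(0)<\infty$, Birkhoff's ergodic theorem gives $U(x)/x\to m$ almost surely.

Given $t$, choose $b$ with $\tau_b\leq t<\tau_{b+1}$. The path stays below $b+1$ up to time $t$. If $t$ is large then, by (\ref{eq:BC}), it does not go below $b-\sqrt b$ from time $t$ onwards. Hence
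\[
b-\sqrt b\leq W_t\leq b+1\qquad\text{and}\qquad U(b-\sqrt b)\leq t\leq U(b+1).
\]
It follows that $W_t/b\to1$ and $t/b\to m$.
\end{proof}

\subsection{The weak convergence of $\WW(\cdot\,|\,\EE_T^\bullet)$}

In this subsection $\lambda=\Gamma$, so that $\rho=0$. For an obstacle $\ell$ define
\[
G_\ell(T)=\WW\big(W_T>0,\text{ and }L_x(T)\leq1,\ L_{-x}(T)+\ell(x)\leq1\text{ for all }x\geq0\big),
\]
and put $\kappa_\ell=\ip\psi\phi\ip{\psi_\ell}\phi/m$. Note that $G_0(T)=\WW(\EE_T^\bullet)$ and $\kappa_0>0$.

\begin{lemma}\label{lem:fixed}
For every $\ell$ we have $\liminf_{T\to\infty}\ee^{\Gamma T}G_\ell(T)\geq\kappa_\ell$. Moreover $\ee^{\Gamma T}G_0(T)\to\kappa_0$.
\end{lemma}

\begin{proof}
Let $\nu_z^\ell(\dd s)=\YY_z^0(A_\infty\in\dd s,\ Y+\ell\leq1)$, so that $\int\ee^{\Gamma s}\nu_z^\ell(\dd s)=\psi_\ell(z)\leq C$. The time $\tau_z^y$ is the sum of the areas of the three parts of the profile in Theorem \ref{thm:RK}. So for measurable $g\geq0$, identity (\ref{eq:BY}) gives
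\[
\int_0^\infty g(T)G_\ell(T)\,\dd T=\int_0^\infty\!\dd y\int_0^1\!\dd z\int\nu_z^0(\dd s)\;\YY_z^2\Big[\int g(s+A_y+s')\,\nu^\ell_{Y_y}(\dd s');\,Y\leq1\text{ on }[0,y]\Big].
\]
We integrate over $y$ using (\ref{eq:area}). As $g$ is arbitrary, for almost every $T$ we get
\begin{equation}\label{eq:convolution}
G_\ell(T)=\int_0^1\!\dd z\int_0^1\!\dd z'\iint k_{T-s-s'}(z,z')\,\nu_z^0(\dd s)\,\nu_{z'}^\ell(\dd s'),
\end{equation}
where $k_u=0$ for $u\leq0$. Multiply by $\ee^{\Gamma T}=\ee^{\Gamma s}\ee^{\Gamma s'}\ee^{\Gamma(T-s-s')}$, and separate the regions $T-s-s'\geq1$ and $T-s-s'<1$. This gives
\[
\ee^{\Gamma T}G_\ell(T)=M_\ell(T)+R_\ell(T)\quad\text{for almost every }T .
\]
By Lemma \ref{lem:area} and bounded convergence, $M_\ell(T)\to\kappa_\ell$. The remainder is non-negative, and by the same lemma
\[
\int_0^\infty R_\ell(T)\,\dd T=\int_0^1\!\!\int_0^1\psi(z)\psi_\ell(z')\int_0^1\ee^{\Gamma u}k_u(z,z')\,\dd u\,\dd z'\,\dd z<\infty .
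\]

Given $\varepsilon>0$, we thus have $\ee^{\Gamma T}G_\ell(T)\geq\kappa_\ell-\varepsilon$ for almost every large $T$. The function $G_\ell$ is left-continuous on $(0,\infty)$, because each $L_x(\cdot)$ is continuous and non-decreasing and $\WW(W_T=0)=0$. So the inequality holds for every large $T$, which proves the first claim.

By symmetry, $G_0(T)=\frac12\WW(\sup_xL_x(T)\leq1)$, and this is non-increasing in $T$. Hence for each $\delta>0$,
\[
\ee^{\Gamma T}G_0(T)\leq\frac{\ee^{\Gamma\delta}}\delta\int_{T-\delta}^T\big(M_0(t)+R_0(t)\big)\,\dd t\longrightarrow\ee^{\Gamma\delta}\kappa_0 .
\]
Letting $\delta\to0$ proves the second claim.
\end{proof}

Now let $\Lambda\in\FF_{\tau_b}$. Keeping only the paths with $W_T>b$, and using the strong Markov property at $\tau_b$, we obtain
\[
\WW(\Lambda\cap\EE_T^\bullet)\geq\WW\big[G_{\ell_b}(T-\tau_b);\,\Lambda\cap\{\tau_b<T\}\big].
\]
Divide by $G_0(T)$. Fatou's lemma, Lemma \ref{lem:fixed} and (\ref{eq:Q}) give
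\[
\liminf_{T\to\infty}\WW(\Lambda\,|\,\EE_T^\bullet)\geq\WW\Big[\ee^{\Gamma\tau_b}\,\frac{\kappa_{\ell_b}}{\kappa_0};\,\Lambda\Big]=\QQ_\Gamma(\Lambda).
\]
By Lemma \ref{lem:weak}, $\WW(\cdot\,|\,\EE_T^\bullet)$ converges weakly to $\QQ^\bullet=\QQ_\Gamma$.

Proposition \ref{prop:speed} shows that the almost sure speed is $\gamma^\bullet=1/m$, and Lemma \ref{lem:middle} gives $1<\gamma^\bullet\leq4<\gamma^*$. The formula for $\gamma^\bullet$ follows from $\phi(z)\propto\JJ_0(j_0z)$ and the classical integral
\begin{equation}\label{eq:lommel}
\int_0^1z\JJ_0(j_0z)^2\,\dd z=\tfrac12\JJ_1(j_0)^2 .
\end{equation}
This proves Theorem \ref{thm:speed}.\qed

\section{Proof of Theorem \ref{thm:exponent}}\label{sec:proof2}

By Lemma \ref{lem:profile}, the density of $L_x(\infty)$ under $\QQ_\lambda$ is $\ee^{-\rho x}\phi\,K_x\psi/\ip\psi\phi$. By (\ref{eq:K}) this tends uniformly to $\phi^2$. Since $\phi$ is smooth near 1 and $\phi(1)=0$, we get
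\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\QQ_\lambda(L_x(\infty)>1-\varepsilon)=\int_{1-\varepsilon}^1\phi(z)^2\,\dd z=\tfrac13\phi'(1)^2\varepsilon^3+O(\varepsilon^4).
\end{equation}
It remains to find $\phi'(1)$, for which we use (\ref{eq:lommel}) and $\JJ_0'=-\JJ_1$. For $\QQ^*=\QQ_0$ we have $\phi(z)=\JJ_0(j_0\sqrt z)/\JJ_1(j_0)$, so $\phi'(1)^2=j_0^2/4$. For $\QQ^\bullet=\QQ_\Gamma$ we have $\phi(z)=\sqrt{2/\gamma^\bullet}\,\JJ_0(j_0z)/\JJ_1(j_0)$, so $\phi'(1)^2=2j_0^2/\gamma^\bullet$.\qed

\section{Other values of the tilt}\label{sec:general}

Proposition \ref{prop:speed} and (\ref{eq:tail}) hold for every $0\leq\lambda<2\pi^2$. Moreover $\phi'(1)$ never vanishes, since otherwise uniqueness for (\ref{eq:ode}) would force $\phi=0$. So every $\QQ_\lambda$ is ballistic and has repulsion exponent 3. This is in line with the universality conjectured in \cite[Section 6]{M}. Those conjectures concern conditioning up to the exit time of a general space-time region, and we do not prove them here.

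\begin{thebibliography}{99}

\bibitem{BB} I.~Benjamini and N.~Berestycki. Random paths with bounded local time. \emph{J. Eur. Math. Soc.} 12 (2010), 819--854.

\bibitem{BY} Ph.~Biane and M.~Yor. Sur la loi des temps locaux browniens pris en un temps exponentiel. \emph{S\'eminaire de Probabilit\'es XXII}, Springer, 1988, 454--466.

\bibitem{CZ} K.~L.~Chung and Z.~Zhao. \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, 1995.

\bibitem{CF} E.~Cs\'aki and A.~F\"oldes. How small are the increments of the local time of a Wiener process? \emph{Ann. Probab.} 14 (1986), 533--546.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition. Springer, 1983.

\bibitem{HHK} R.~van der Hofstad, F.~den Hollander and W.~K\"onig. Central limit theorem for the Edwards model. \emph{Ann. Probab.} 25 (1997), 573--597.

\bibitem{L} C.~Leuridan. Le th\'eor\`eme de Ray--Knight \`a temps fixe. \emph{S\'eminaire de Probabilit\'es XXXII}, Springer, 1998, 376--396.

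\bibitem{M} E.~Mottram. A universal exponent for Brownian entropic repulsion. arXiv:1411.6943, 2014.

\bibitem{N} J.~Najnudel. Construction of an Edwards' probability measure on $\mathcal C(\RR_+,\RR)$. \emph{Ann. Probab.} 38 (2010), 2295--2321.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\bibitem{RW} L.~C.~G.~Rogers and D.~Williams. \emph{Diffusions, Markov Processes and Martingales}, Volume 2, 2nd edition. Cambridge University Press, 2000.

\bibitem{S} T.~Schmidt. Conditioned Brownian motion and local equivalence of path ensembles. arXiv:2608.19744, 2026.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}

\end{document}
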